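# Tight Bounds on the Implementation Size for Maximum Realizability of Linear Temporal Logic Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum realizability asks for a reactive controller that satisfies a hard linear temporal logic (LTL) specification and violates a set of soft specifications as little as possible. Dimitrova, Ghasemi and Topcu proved that some optimal controller has at most $((2^{b+\log b})!)^2$ states, where $b$ counts subformulas. We replace this bound by $2^{O(2^t/\sqrt t)}$, where $t\le b$ counts only temporal subformulas, and we prove a matching lower bound. For $n$ syntactically safe soft specifications the relaxations need not be counted in $t$, and the worst-case size is $2^{\Theta(2^t/\sqrt t+t\log n)}$. The main ingredient is a translation of LTL in negation normal form into deterministic parity automata whose size is polynomial in the number of monotone Boolean functions of $t$ variables.

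**Keywords:** Maximum realizability · Linear temporal logic · Bounded synthesis · Deterministic automata

## 1 Introduction

The requirements on a reactive system often conflict. A designer then needs a controller that meets the essential requirements and comes as close as possible to meeting the rest. Dimitrova, Ghasemi and Topcu [6] formalized this task as *maximum realizability*. A soft specification $\mathsf G\varphi_i$ may be relaxed to $\mathsf{FG}\varphi_i$ or $\mathsf{GF}\varphi_i$, and implementations are ranked by the relaxations they satisfy.

Their procedure follows bounded synthesis [21] and examines implementations of increasing size. Its completeness rests on [6, Theorem 1], by which some optimal implementation has at most
$$\big((2^{b+\log b})!\big)^2=2^{\Theta(b^2 2^b)}$$
states. Here $b$ is the largest number of subformulas of a relaxed specification.

In this paper, we determine how large optimal implementations must be, up to a constant factor in the exponent. Our parameter is the *temporal size* $t$, which is at most the number of distinct subformulas headed by a temporal operator. The best previous bound known to us in this parameter is $2^{O(t2^t)}$, even without soft specifications. We prove the following bounds.

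| Soft specifications | Upper bound | Lower bound |
|---|---|---|
| arbitrary, with arbitrary relaxations | $2^{O(2^t/\sqrt t)}$ | $2^{\Omega(2^t/\sqrt t)}$ |
| $\mathsf G\varphi_1,\dots,\mathsf G\varphi_n$, syntactically safe | $n^{t+1}\cdot2^{O(2^t/\sqrt t)}$ | $\max\{n^{t+1},2^{\Omega(2^t/\sqrt t)}\}$ |
| $\mathsf G\varphi_1,\dots,\mathsf G\varphi_n$, negation allowed anywhere | $(64(n+2))^{2^t}$ | $n^{2^t}$ |

The first two rows assume negation normal form, as in [6]. In the first row $t$ includes the relaxations. In the other two it refers only to the hard specification and $\varphi_1,\dots,\varphi_n$. In the original parameter $b$ we also obtain the bound $2^{O(1.74^b)}$.

The main construction is recursive. Each of three innermost temporal subformulas either eventually keeps a default truth value or does not. This gives eight cases, each of which reduces to a problem of temporal size $t-3$. Monotonicity lets two of the cases share one automaton. With seven recursive copies instead of eight, the total cost is dominated by that of storing a few monotone Boolean functions.

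Section 2 reviews earlier work, and Sections 3 and 4 give the definitions. Section 5 proves the bounds, and Section 6 lists what remains open.

## 2 Related Work

The closest work is that of Dimitrova et al. [6], whose problem and reduction to a single formula (Lemma 2 below) we use. Cao et al. [2] and Weinhuber et al. [23] recently studied synthesis with conflicting objectives over finite traces. In contrast, the difficulty here comes from acceptance conditions on infinite traces.

General bounds on implementation size come from determinization, due to Safra [20] and Piterman [19]. The construction of Schewe and Varghese [22] for generalized Büchi automata, applied to the usual tableau, gives the bound $2^{O(t2^t)}$ above. Křetínský and Esparza [13, Section 7] pointed out the gap between $2^{O(m2^m)}$ and the known lower bounds for formulas of length $m$. They obtained Rabin automata of size $2^{O(2^m\log m)}$ for the $(\mathsf F,\mathsf G)$-fragment. The later translations of Esparza et al. [9, 10] and of Lidell and Piterman [16] are asymptotically optimal in the sense of being doubly exponential. This matches the $2^{2^{\Omega(m)}}$ lower bound of Kupferman and Rosenberg [14], but does not determine the exponent up to a constant factor.

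Several of our ingredients have earlier sources. The LTL tableau is backward deterministic in the sense of Carton and Michel [3], which Morgenstern and Schneider [18] exploited for determinization. The algebraic view of temporal operators as a cascade of resets appears in Cohen et al. [4]. Colcombet [5] describes deterministic automata that store pending monoid products. Freezing eventually constant subformulas, and restarting monitors after a failure, are ideas used by Esparza et al. [10]. Our lower bounds adapt the list-and-query languages of [14, 15] and the memory argument of Dziembowski et al. [7].

## 3 Background

### 3.1 Synthesis from LTL Specifications

Formulas are built from literals, $\mathit{true}$ and $\mathit{false}$ using $\wedge$, $\vee$, next $\mathsf X$, until $\mathsf U$ and release $\mathsf R$. Thus they are in negation normal form, except in Section 5.5.1. We write $\mathsf F\alpha=\mathit{true}\,\mathsf U\,\alpha$ and $\mathsf G\alpha=\mathit{false}\,\mathsf R\,\alpha$. A formula is a *safety* formula if every violating word has a prefix all of whose extensions violate it. It is *syntactically safe* if it contains no $\mathsf U$.

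A subformula is *tracked* if it is an until formula, a release formula, or the operand of an $\mathsf X$. The *temporal size* of a formula, or of a set of formulas, is its number of distinct tracked subformulas.

Words are over $\Sigma=2^{\mathcal I\cup\mathcal O}$, where $\mathcal I$ and $\mathcal O$ are the input and output propositions. A *transition system* is a tuple $\mathcal T=(S,s_0,\tau)$ with $\tau:S\times2^{\mathcal I}\to S\times2^{\mathcal O}$. It *implements* a formula if all its traces satisfy the formula, which is then *realizable*.

Let $\mathbb B=\{0,1\}$, and let $[P]\in\mathbb B$ denote the truth value of a statement $P$. Let $\mathcal D_k$ be the set of monotone functions $\mathbb B^k\to\mathbb B$, and put
$$W_k=\binom{k}{\lfloor k/2\rfloor}=\Theta\big(2^k/\sqrt{k+1}\big).$$
Hansel [12] proved that $|\mathcal D_k|\le3^{W_k}$. Consequently,
$$\prod_{i\le k}|\mathcal D_i|=2^{O(W_k)}.\tag{1}$$
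All implied constants in this paper are absolute.

### 3.2 Deterministic Automata

Unless stated otherwise, an *automaton* is deterministic, and each transition emits a subset of a finite set of *marks*. Acceptance depends only on the set of marks emitted infinitely often. A product of automata can recognize any Boolean combination of their languages. In a product, the numbers of states multiply and the numbers of marks add. A *parity* automaton emits one priority per transition and accepts if the largest priority emitted infinitely often is even.

We use three classical results. Every language of infinite words definable in monadic second-order logic is recognized by an automaton [1, 17]. A nondeterministic Büchi automaton with $N$ states has an equivalent parity automaton with $2^{O(N\log N)}$ states [19]. The winner of a parity game has a positional winning strategy [8].

**Lemma 1.** *An automaton with $N$ states and $c$ marks has an equivalent parity automaton with $N\cdot c!$ states and at most $2c+2$ priorities. A realizable formula recognized by a parity automaton with $N'$ states has an implementation with at most $N'$ states.*

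*Proof.* We use a latest appearance record [11]. Keep a list of the marks, and on each transition move the emitted marks to the front. Let $p$ be the largest position of an emitted mark before the move, or $0$ if there is none. Emit priority $2p$ if the first $p$ marks form an accepting set, and $2p+1$ otherwise. The set $I$ of marks emitted infinitely often eventually occupies the first $|I|$ positions. From then on $p\le|I|$, with equality infinitely often. This proves the first claim.

For the second, consider the game on the automaton in which the environment chooses inputs and the system answers with outputs. The system wins, and a positional winning strategy is an implementation on the states of the automaton. ∎

## 4 Maximum Realizability

### 4.1 Quantitative Semantics of Soft Specifications

We recall the setting of [6]. An instance consists of a hard specification $\varphi$ and soft specifications $\mathsf G\varphi_1,\dots,\mathsf G\varphi_n$. The *relaxations* of $\mathsf G\varphi_i$ are $\mathsf G\varphi_i$, $\mathsf{FG}\varphi_i$ and $\mathsf{GF}\varphi_i$. The *value* of $\mathcal T$ is the triple counting the indices $i$ for which $\mathcal T$ implements $\mathsf{GF}\varphi_i$, $\mathsf{FG}\varphi_i$ and $\mathsf G\varphi_i$, in this order. Values are compared lexicographically.

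In a *generalized instance*, each soft specification has an arbitrary finite list of LTL relaxations, each implying the next. The value is any monotone function from the set of implemented relaxations to a linear order. This includes the instances above and the priorities and weights of [6, Section 5.4].

### 4.2 Problem Formulation

An implementation of $\varphi$ is *optimal* if no implementation of $\varphi$, of any size, has a larger value. We assume throughout that $\varphi$ is realizable, and we ask for the least size of an optimal implementation.

A *target* is a conjunction of $\varphi$ with at most one relaxation of each soft specification.

**Lemma 2** ([6, Lemmas 1 and 3]). *There is a realizable target all of whose implementations are optimal.*

*Proof.* There are finitely many values, so an optimal $\mathcal T$ exists. For each soft specification, take the strongest relaxation that $\mathcal T$ implements, if there is one. Every implementation of the resulting target implements all the relaxations that $\mathcal T$ does. ∎

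## 5 The Size of Optimal Implementations

We first express the semantics of LTL by monotone maps on $\mathbb B^t$. We then construct automata that evaluate sequences of such maps, and show that the resulting bounds are tight.

### 5.1 Cascades for LTL Specifications

A *cascade* is a monotone map $f:\mathbb B^k\to\mathbb B^k$ such that $f(x)_i$ depends only on $x_{\le i}=(x_1,\dots,x_i)$. Cascades form a monoid $\mathcal M_k$ under $ff'=f\circ f'$. By (1), $|\mathcal M_k|=2^{O(W_k)}$.

Fix a *default* vector $e\in\mathbb B^k$. The *solution* $x^0,x^1,\ldots\in\mathbb B^k$ of a sequence of cascades $f_0,f_1,\dots$ is defined one coordinate at a time. Once the coordinates below $i$ are defined, consider the *local maps*
$$h^i_j(z)=f_j(x^{j+1}_{<i},z)_i\qquad(z\in\mathbb B).$$
Each is constant or the identity. Let $x^j_i$ be the value of the first constant map among $h^i_j,h^i_{j+1},\dots$, and let $x^j_i=e_i$ if there is none.

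The solution satisfies $x^j=f_j(x^{j+1})$, and the solution of a suffix is the corresponding suffix of the solution. Coordinate $i$ is *active* if $x^j_i\ne e_i$ infinitely often. It is *resetting* if $h^i_j$ is constant infinitely often. Every active coordinate is resetting.

Now let $\psi_1,\dots,\psi_t$ be the tracked subformulas of a set of formulas, with subformulas listed first. For each subformula $\eta$ and letter $\sigma$, define $\langle\eta\rangle_\sigma\in\mathcal D_t$ as follows. Literals and constants are evaluated in $\sigma$, and Boolean connectives act pointwise. For the temporal operators,
$$
\begin{aligned}
\langle\mathsf X\psi_i\rangle_\sigma&=x_i,\\
\langle\psi_i\rangle_\sigma&=\langle\beta\rangle_\sigma\vee(\langle\alpha\rangle_\sigma\wedge x_i)&&\text{if }\psi_i=\alpha\,\mathsf U\,\beta,\\
\langle\psi_i\rangle_\sigma&=\langle\beta\rangle_\sigma\wedge(\langle\alpha\rangle_\sigma\vee x_i)&&\text{if }\psi_i=\alpha\,\mathsf R\,\beta.
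\end{aligned}
$$
Put $f_\sigma(x)_i=\langle\psi_i\rangle_\sigma(x)$. By the ordering of the $\psi_i$, this is a cascade. Let $e_i=0$ if $\psi_i$ is an until formula, and $e_i=1$ otherwise.

**Lemma 3.** *Let $w=\sigma_0\sigma_1\cdots$ and $x^j_i=[w,j\models\psi_i]$. Then $\langle\eta\rangle_{\sigma_j}(x^{j+1})=[w,j\models\eta]$ for every subformula $\eta$, and $(x^j)$ is the solution of $f_{\sigma_0},f_{\sigma_1},\dots$.*

*Proof.* The first claim follows from the expansion laws of LTL by induction on $\eta$. For the second we use induction on $i$. If $\psi_i=\alpha\,\mathsf U\,\beta$, then $h^i_j$ is the constant $1$ where $\beta$ holds, the constant $0$ where neither operand holds, and the identity elsewhere. With default $0$, the definition of the solution is therefore the semantics of until. Release is dual. In all other cases $h^i_j$ is the constant $[w,j\models\psi_i]$. ∎

For a set $Z$ of coordinates, let $\pi_Z$ be the cascade that overwrites the coordinates in $Z$ with their defaults.

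**Lemma 4.** *Let $(x^j)$ be the solution of $f_0,f_1,\dots$.*

1. *If $0=j_0<j_1<\cdots$, then the sequence of products $f_{j_l}\cdots f_{j_{l+1}-1}$ has solution $(x^{j_l})_l$.*
2. *If coordinates $1,\dots,m$ are resetting, then for every $j$ and all large $j'$ the first $m$ coordinates of $f_j\cdots f_{j'}$ are constant, with value $x^j_{\le m}$.*
3. *If no coordinate in $Z$ is active, then the solution of $(\pi_Zf_j)_j$ eventually equals $(x^j)$. Every coordinate that is in $Z$ or is resetting for $(f_j)$ is resetting for $(\pi_Zf_j)$.*

*Proof.* (1) By induction on $i$, the local map of the $l$-th product in coordinate $i$ is $h^i_{j_l}\circ\cdots\circ h^i_{j_{l+1}-1}$. This equals its first constant factor, or the identity if there is none.

(2) We use induction on $m$, the case $m=0$ being trivial. Choose $p\ge j$ with $h^m_p$ constant. For large $j'$, the first $m-1$ coordinates of $f_{p+1}\cdots f_{j'}$ are constantly $x^{p+1}_{<m}$. Hence the first $m$ coordinates of $f_p\cdots f_{j'}$ are constantly $x^p_{\le m}$. Applying $f_j\cdots f_{p-1}$ gives the claim.

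(3) Choose $J$ such that $x^j_i=e_i$ for all $i\in Z$ and $j\ge J$. We show by induction on $i$ that the two solutions agree from position $J$ on. If $i\in Z$, all new local maps are the constant $e_i$. If $i\notin Z$, the new and old local maps coincide for $j\ge J$. Both claims follow. ∎

### 5.2 Automata for Arbitrary Specifications

Let $\mathcal S_k=\mathcal M_k\times\mathcal D_k$, with the product
$$(f,g)(f',g')=\big(ff',\,(g\circ f')\vee g'\big).$$
This is a monoid of size $2^{O(W_k)}$, with identity $\varepsilon=(\mathrm{id},0)$.

Let $K_e$ be the set of words $(f_0,g_0)(f_1,g_1)\cdots$ over $\mathcal S_k$ such that $g_j(x^{j+1})=1$ for infinitely many $j$, where $(x^j)$ is the solution of $(f_j)$. Adding or removing a finite prefix does not affect membership in $K_e$. By Lemma 4(1), neither does cutting the word into finite blocks and replacing each block by its product.

**Proposition 1.** *For every $e\in\mathbb B^k$, the language $K_e$ is recognized by an automaton $\mathcal A_e$ with $2^{O(W_k)}$ states and $O(7^{k/3})$ marks.*

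*Proof.* For fixed $k$, the solution is definable from the word in monadic second-order logic. This gives automata of bounded size for $k\le3$.

Let $k>3$, and let $\rho\subseteq\{1,2,3\}$ be the set of active coordinates among the first three. It depends only on the projection of the word to $\mathcal M_3$. By the same definability, there is a *classifier* automaton with $O(1)$ states and marks whose infinitely often emitted marks determine $\rho$. Put $e'=(e_4,\dots,e_k)$.

**An auxiliary automaton.** Call a word *synchronizing* if its first three coordinates are resetting. We construct an automaton $\mathcal B$ that accepts a synchronizing word if and only if it lies in $K_e$.

For $s=(f,g)\in\mathcal S_k$ and $y\in\mathbb B^3$, let $s|y\in\mathcal S_{k-3}$ be the pair of maps $z\mapsto f(y,z)_{>3}$ and $z\mapsto g(y,z)$. A state of $\mathcal B$ is a triple $(q,s,s')$, where $q$ is a state of $\mathcal A_{e'}$ and $s,s'\in\mathcal S_k$. At the start, $q$ is initial and $s=s'=\varepsilon$. On a letter $a$ there are two cases.

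- Suppose the first three coordinates of the cascade of $s'a$ are constant, with value $y$. Then $\mathcal B$ lets $\mathcal A_{e'}$ read $s|y$, moving from $q$ to $q'$. It emits the marks of that transition and goes to $(q',s'a,\varepsilon)$.
- Otherwise, $\mathcal B$ emits nothing and goes to $(q,s,s'a)$.

On a synchronizing word the first case occurs infinitely often, by Lemma 4(2). It cuts the word into blocks with products $s_1,s_2,\dots$ and constants $y_1,y_2,\dots$. The first three coordinates of the solution of $s_1s_2\cdots$ are $y_1,y_2,\dots$. By definition, its remaining coordinates form the solution of $(s_1|y_2)(s_2|y_3)\cdots$. The latter word is therefore in $K_{e'}$ exactly when the input is in $K_e$. Apart from one initial letter, it is the word read by $\mathcal A_{e'}$. So $\mathcal B$ has the required property.

**Construction.** Two of the first three defaults are equal, say $e_i=e_{i'}$ with $i\ne i'$. A two-state *selector* stores an index $\ell\in\{i,i'\}$. On a letter $(f,g)$, if $f(e)$ differs from $e$ in exactly one of the coordinates $i,i'$, the selector sets $\ell$ to that coordinate. Otherwise it keeps $\ell$.

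The automaton $\mathcal A_e$ runs the classifier, the selector, and seven copies of $\mathcal B$. A copy with *hypothesis* $H\subseteq\{1,2,3\}$ reads $(\pi_{\{1,2,3\}\setminus H}f,\,g)$ in place of $(f,g)$. Each of the six sets other than $\{i\}$ and $\{i'\}$ is the fixed hypothesis of one copy, which is responsible for that set. The seventh copy is responsible for both $\{i\}$ and $\{i'\}$, and at each step uses the hypothesis $\{\ell\}$.

The automaton accepts if the copy responsible for $\rho$ accepts. Because of the classifier, this is a condition on the marks emitted infinitely often.

**Correctness.** We first show that the responsible copy eventually always uses the hypothesis $\rho$. Only the seventh copy needs an argument, and by symmetry we may take $\rho=\{i\}$. Suppose that $e_i=e_{i'}=0$; the other case is dual.

For large $j$, the vector $x^j_{\le3}$ differs from $e_{\le3}$ at most in coordinate $i$. In particular $x^j_{\le3}\ge e_{\le3}$, and monotonicity gives
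$$f_j(e)_{i'}\le f_j(x^{j+1})_{i'}=x^j_{i'}=0.$$
For large $j$ we also have $f_j(e)_i=h^i_j(0)$. This is $1$ infinitely often, because $i$ is active. Hence the selector eventually stays at $i$.

Thus the responsible copy reads a word that eventually coincides with $(\pi_{\{1,2,3\}\setminus\rho}f_j,g_j)_j$. By Lemma 4(3), this word is synchronizing and its solution eventually equals that of the input. So the copy accepts exactly when the input is in $K_e$.

**Size.** Let $N_k$ and $c_k$ be the largest numbers of states and marks over $e\in\mathbb B^k$. Then
$$N_k\le O(1)\cdot\big(N_{k-3}|\mathcal S_k|^2\big)^7,\qquad c_k\le7c_{k-3}+O(1).$$
Hence $c_k=O(7^{k/3})$ and $\log N_k\le7\log N_{k-3}+O(W_k)$. Using $k+1\le(k-3l+1)(3l+1)$, we obtain
$$\log N_k=O\Big(\sum_{0\le l\le k/3}7^lW_{k-3l}\Big)=O\Big(W_k\sum_{l\ge0}(7/8)^l\sqrt{3l+1}\Big)=O(W_k).\qquad∎$$

**Proposition 2.** *Every formula $\theta$ of temporal size $t$ is recognized by a parity automaton with $2^{O(W_t)}$ states and $O(7^{t/3})$ priorities.*

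*Proof.* On input $w=\sigma_0\sigma_1\cdots$, compute $g_0=\langle\theta\rangle_{\sigma_0}$ and $g_j=g_{j-1}\circ f_{\sigma_j}$. This takes $|\mathcal D_t|+1$ states. By Lemma 3, $g_j(x^{j+1})=[w\models\theta]$ for every $j$. So $w\models\theta$ if and only if $\mathcal A_e$ accepts $(f_{\sigma_j},g_j)_j$.

Lemma 1 turns the combined automaton into a parity automaton at the cost of a factor $2^{O(t7^{t/3})}$. This factor is $2^{O(W_t)}$, since $7^{1/3}<2$. ∎

The following theorem improves Theorems 1 and 3 of [6].

**Theorem 1.** *If every target of a generalized instance has temporal size at most $t\ge1$, then there is an optimal implementation with $2^{O(2^t/\sqrt t)}$ states.*

*Proof.* Apply Proposition 2 and Lemma 1 to the target given by Lemma 2. ∎

### 5.3 Automata for Soft Safety Specifications

The relaxations of $\mathsf G\varphi_1,\dots,\mathsf G\varphi_n$ can add $2n$ tracked subformulas. Theorem 1, like the bound of [6], is therefore doubly exponential in $n$. We now make the dependence on $n$ polynomial for syntactically safe formulas, the class for which the main encoding in [6] is presented.

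**Proposition 3.** *Let $\varphi_1,\dots,\varphi_n$ be syntactically safe, with temporal size $k$ and $r$ distinct release subformulas in total. Then $\bigwedge_s\mathsf{GF}\varphi_s$ is recognized by an automaton with $n^{r+1}2^{O(W_k)}$ states and $2r+2$ marks.*

*Proof.* All defaults are $1$. Let $E$ be the set of the $r$ release coordinates. Coordinates outside $E$ are always resetting. For $Y\subseteq E$, let $C_Y=\{x\in\mathbb B^k: x_i=1\text{ for all }i\in Y\}$.

**Construction.** For each $l\in\{0,\dots,r\}$ we run a monitor with states $(Y,s,a,c)$. Here $Y$ is an $l$-element subset of $E$, $s\in\{1,\dots,n\}$, and $a,c:C_Y\to\mathbb B$ are monotone. Initially $a\equiv1$ and $c\equiv0$. On a letter $\sigma$, the monitor computes
$$a'(x)=[f_\sigma(x)\in C_Y]\wedge a(\pi_Yf_\sigma(x)),\qquad c'(x)=c(\pi_Yf_\sigma(x))\vee\langle\varphi_s\rangle_\sigma(x).$$

- If $a'\equiv0$, it emits $\mathit{fail}_l$ and goes to $(Y',s,1,0)$, where $Y'$ follows $Y$ in a fixed cyclic order of the $l$-element subsets.
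- Otherwise, if $c'\equiv1$, it emits $\mathit{done}_l$ and goes to $(Y,s+1,a',0)$, counting cyclically.
- Otherwise, it goes to $(Y,s,a',c')$.

The automaton accepts if, for some $l$, $\mathit{fail}_l$ is emitted finitely often and $\mathit{done}_l$ infinitely often. By (1), its number of states is
$$\prod_{l=0}^r\binom rl\,n\,|\mathcal D_{k-l}|^2=n^{r+1}2^{O(W_k)}.$$

**Correctness.** Write $f_j=f_{\sigma_j}$, and let $(x^j)$ be the solution. Suppose that a monitor adopts $Y$, initially or after a failure, just before position $J$. We claim that it never fails afterwards if and only if $x^j\in C_Y$ for all $j\ge J$.

Until the next failure, the function $a'$ computed at position $j$ satisfies $a'(x)=1$ exactly when $f_p\cdots f_j(x)\in C_Y$ for all $J\le p\le j$. If the solution stays in $C_Y$, then $a'(x^{j+1})=1$, so there is no failure.

Conversely, if there is no failure, then always $a'(\mathbf 1)=1$, where $\mathbf 1=(1,\dots,1)$. For fixed $p\ge J$, the vectors $f_p\cdots f_j(\mathbf 1)$ decrease with $j$ to a limit $y^p\in C_Y$, and $y^p=f_p(y^{p+1})$. We show $y^p_i\le x^p_i$ for all $p\ge J$ by induction on $i$. The induction hypothesis gives $y^p_i\le h^i_p(y^{p+1}_i)$. If $x^p_i=0$, the first constant map among $h^i_p,h^i_{p+1},\dots$ exists and is $0$, so $y^p_i=0$. Thus $x^p\ge y^p$, so $x^p\in C_Y$, which proves the claim.

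Suppose that monitor $l$ witnesses acceptance. After its last failure we have $\pi_Yf_j(x^{j+1})=x^j$, by the claim. Hence $c'(x^{j+1})=1$ exactly when $\varphi_s$ has held since $c$ was last cleared. Since $s$ cycles forever, every $\varphi_s$ holds infinitely often.

Conversely, suppose that every $\varphi_s$ holds infinitely often. Let $Y$ be the set of inactive coordinates in $E$, and let $l=|Y|$. By the claim, monitor $l$ eventually fails with any other $l$-element set, and never fails once it adopts $Y$ late enough. So it settles on $Y$.

Assume that it emits $\mathit{done}_l$ only finitely often, with final counter value $s$. After reading a sufficiently late position $p$ at which $\varphi_s$ holds, it has $c(x^{p+1})=1$. By Lemma 4(3), all coordinates are resetting for $(\pi_Yf_j)$. By Lemma 4(2), the map $(\pi_Yf_{p+1})\cdots(\pi_Yf_j)$ is constantly $x^{p+1}$ for large $j$. Then $c'\equiv1$ at position $j$, a contradiction. ∎

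**Theorem 2.** *Let $\varphi$ be a hard specification and $\mathsf G\varphi_1,\dots,\mathsf G\varphi_n$ soft specifications, $n\ge1$, with every $\varphi_i$ syntactically safe. Let $t$ be the temporal size of $\{\varphi,\varphi_1,\dots,\varphi_n\}$, and let $r\le t$ be the number of distinct release subformulas of $\varphi_1,\dots,\varphi_n$. Then there is an optimal implementation with at most $n^{r+1}\cdot2^{O(W_t)}$ states.*

*Proof.* For suitable index sets, the target of Lemma 2 is equivalent to
$$\Big(\varphi\wedge\mathsf G\bigwedge_{i\in I_1}\varphi_i\wedge\mathsf{FG}\bigwedge_{i\in I_2}\varphi_i\Big)\wedge\bigwedge_{i\in I_3}\mathsf{GF}\varphi_i.$$
The bracketed formula has temporal size at most $t+3$. Apply Proposition 2 to it, and Proposition 3 to the rest if $I_3\ne\emptyset$. The product has at most $n^{r+1}2^{O(W_t)}$ states and $O(7^{t/3})$ marks. Lemma 1 completes the proof. ∎

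### 5.4 Lower Bounds

**Proposition 4.** *For every even $m\ge2$ there is a realizable, syntactically safe formula of length $O(m)$ and temporal size $m+1$ whose implementations all have at least $2^{W_m/2}$ states.*

*Proof.* **Construction.** The inputs are $a_1,\dots,a_m$ and a query signal $q$. The only output is $o$. With $\leftrightarrow$ expanded into literals, let
$$\chi_i=q\,\mathsf R\,\big(\neg q\vee(a_i\leftrightarrow o)\big),\qquad \mathit{all}=\bigwedge_i(\neg a_i\vee\chi_i),\qquad \mathit{some}=\bigvee_i(a_i\wedge\chi_i),$$
and let $\Phi=\mathit{all}\ \mathsf R\ (\mathit{all}\vee\mathit{some})$.

**Correctness.** If $q$ never holds, then $\Phi$ holds. Otherwise, let $J$ be the first position where $q$ holds. Let $A_j=\{i: a_i\text{ holds at }j\}$ and $B=A_J$. Put $Y=B$ if $o$ holds at $J$, and $Y=\overline B$ otherwise. At a position $j\le J$, the formula $\mathit{all}$ says that $A_j\subseteq Y$, and $\mathit{some}$ says that $A_j\cap Y\ne\emptyset$.

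Let $p\le J$ be the first position with $A_p\subseteq B$ or $A_p\subseteq\overline B$. Before $p$, $\mathit{some}$ holds and $\mathit{all}$ fails. At $p$, either $\mathit{all}$ holds or both fail. So $\Phi$ holds if and only if $A_p\subseteq Y$. The system can always ensure this by its choice of $o$, so $\Phi$ is realizable.

The sets of size $m/2$ form $W_m/2$ complementary pairs. For each choice of one set from every pair, consider an input prefix that lists the chosen sets with $q$ false. For any two different choices there is a set $B$ such that one lists $B$ and the other lists $\overline B$. The query $B$ then forces different outputs. Hence these $2^{W_m/2}$ prefixes lead to distinct states. ∎

For the dependence on $n$, let each input letter encode a *level* in $\{0,\dots,L-1\}$ and each output letter a *colour* in $\{1,\dots,n\}$, through fixed surjections. Let $\mathit{top}$ be a formula saying that no later level exceeds the current one. This is a safety property.

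**Lemma 5.** *Let $\varphi=\mathit{true}$ and $\varphi_i=\mathit{top}\wedge(\mathit{colour}=i)$ for $i=1,\dots,n$. Every optimal implementation has at least $n^L$ states.*

*Proof.* The formula $\mathsf{GF}\varphi_i$ says that the highest level occurring infinitely often is answered by colour $i$ infinitely often. One cyclic counter per level achieves this for all $i$. So every optimal implementation satisfies all the formulas $\mathsf{GF}\varphi_i$. Fix a finite one, and fix one input letter per level.

Call a nonempty set of reachable states *$l$-closed* if it is closed under the inputs of levels below $l$. We show by induction on $l\le L$ that such a set has at least $n^l$ states. This is trivial for $l=0$.

Let $C$ be $(l+1)$-closed, and consider its minimal $l$-closed subsets. They are pairwise disjoint. Using only levels below $l$, the environment can reach one of them from any state of $C$, and can then reach any state of that subset.

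Fix a colour $i$, and suppose that every minimal subset contains a state answering level $l$ with a colour other than $i$. The environment can then repeatedly steer to such a state and play level $l$. This violates $\mathsf{GF}\varphi_i$. Thus for each $i$ there is a minimal subset all of whose states answer level $l$ with $i$. These $n$ subsets are distinct, so $|C|\ge n\cdot n^l$. ∎

**Theorem 3.** *The bound of Theorem 1 is optimal up to the constant in the exponent. For $t\ge3$ and $n\ge1$, among the instances of Theorem 2 with temporal size at most $t$, the worst-case size of a smallest optimal implementation is*
$$2^{\Theta(2^t/\sqrt t\;+\;t\log n)}.$$
*For every $r$, the exponent $r+1$ in Theorem 2 cannot be lowered.*

*Proof.* Take $\Phi$ from Proposition 4 as the hard specification, with the largest even $m\le t-1$, and with no soft specifications or trivial ones. This gives the lower bound $2^{\Omega(W_t)}$.

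Next, apply Lemma 5 with $L=r+1$ and
$$\mathit{top}=(\mathit{level}=r)\vee\bigvee_{l<r}\big(\mathit{level}=l\wedge\mathsf G(\mathit{level}\le l)\big).$$
The formulas $\varphi_i$ are syntactically safe, with $r$ release subformulas and temporal size $r$. This gives the lower bound $n^{r+1}$. For $r=t$, the larger of the two lower bounds is at least their geometric mean, which matches Theorem 2 up to a constant factor in the exponent. ∎

By Lemma 1, the state bound in Proposition 2 is optimal in the same sense.

### 5.5 Generalizations

#### 5.5.1 Arbitrary Soft Formulas and Unrestricted Negation

Conversion to negation normal form can double the temporal size. The next construction avoids the conversion and has explicit constants.

**Theorem 4.** *Let $\varphi,\varphi_1,\dots,\varphi_n$, with $n\ge1$, be arbitrary LTL formulas of total temporal size $t$, with negation allowed anywhere. For hard specification $\varphi$ and soft specifications $\mathsf G\varphi_i$, there is an optimal implementation with at most $(64(n+2))^{2^t}$ states. For all $n$ and $t$, some instance in which every $\varphi_i$ is a safety formula requires $n^{2^t}$ states.*

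*Proof.* Let negation act pointwise in $\langle\eta\rangle_\sigma$. Then $f_\sigma(x)_i$ still depends only on $x_{\le i}$ and is nondecreasing in $x_i$. The definition of the solution and Lemma 3 use nothing more.

**Construction.** For $k=t,\dots,0$ we build a parity automaton $\mathcal P_k$ over $\Sigma\times\mathbb B^k$. It accepts the *intended input* $(\sigma_j,x^{j+1}_{\le k})_j$ exactly when $w$ satisfies the target of Lemma 2.

A letter of $\mathcal P_t$ gives the current truth values of $\varphi$ and all $\varphi_i$. This automaton has an initial state, a rejecting sink and $n$ counter states. It enters the sink if $\varphi$ fails initially or a $\mathsf G$-conjunct is violated. The counter advances cyclically from $i$ if $\varphi_i$ holds or $\mathsf{GF}\varphi_i$ is not a conjunct. The priority is $3$ in the sink or when the argument of an $\mathsf{FG}$-conjunct fails. Otherwise it is $2$ if the counter advances and $1$ if not.

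Suppose that $\mathcal P_k$ has $N$ states and priorities in $\{0,\dots,p-1\}$, with $p$ even. A state of $\mathcal P_{k-1}$ consists of two pairs $(q_0,m_0)$ and $(q_1,m_1)$, each a state and a priority of $\mathcal P_k$. Both start with the initial state and priority $0$. A letter $(\sigma,y)$ determines the local map $h(z)=f_\sigma(y,z)_k$. For each $z\in\mathbb B$, let $\mathcal P_k$ move from $q_{h(z)}$ on $(\sigma,y,z)$ to $q'_z$, with priority $c_z$.

- If $h$ is the identity, put $m'_z=\max(m_z,c_z)$ and emit $c_{e_k}$.
- If $h$ is the constant $v$, put $m'_z=c_z$ and emit $p+m_v$.

**Correctness.** Let $z=x^j_k$. By induction on $j$, before position $j$ the state $q_z$ is that of $\mathcal P_k$ on its intended input. Moreover, $m_z$ is the largest priority of that run since the last position with a constant local map, that position included.

If infinitely many local maps are constant, the emitted priorities of size at least $p$ are $p$ plus the maxima over consecutive intervals of that run. Otherwise $x^j_k=e_k$ eventually, and the two automata eventually emit the same priorities. In both cases acceptance is preserved.

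The step replaces $(N,p)$ by $((Np)^2,2p)$, so it squares the quantity $4Np^2$. Initially $p=4$, and this quantity is $64(n+2)$. Lemma 1 applied to $\mathcal P_0$ gives the upper bound.

**Lower bound.** Write levels in binary with inputs $d_1,\dots,d_t$, most significant first, and define
$$\mu_i=\Big(\bigwedge_{l<i}(\mu_l\leftrightarrow\mathsf X\mu_l)\Big)\ \mathsf U\ \Big(d_i\wedge\bigwedge_{l<i}(d_l\leftrightarrow\mu_l)\Big).$$
Let $M_j$ be the largest level at positions $\ge j$, which is nonincreasing in $j$. We claim that $\mu_i$ at position $j$ is the $i$-th bit of $M_j$. By induction on $i$, the formula $\mu_i$ says that some level at a position $\ge j$ shares its first $i-1$ bits with $M_j$ and has $i$-th bit $1$. This is equivalent to the claim.

We may therefore take $\mathit{top}=\bigwedge_i(d_i\leftrightarrow\mu_i)$. Its only tracked subformulas are $\mu_1,\dots,\mu_t$, and Lemma 5 applies with $L=2^t$. ∎

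In negation normal form, this last instance has temporal size at most $2t$ and still requires $n^{2^t}$ states. Hence Theorem 2 becomes false if syntactic safety is weakened to safety.

#### 5.5.2 A Bound in the Number of All Subformulas

When every subformula is counted, as in [6], the base of the inner exponential can be reduced.

**Theorem 5.** *If every target of a generalized instance has at most $b$ subformulas, then there is an optimal implementation with $2^{O(b^23^{b/2})}\le2^{O(1.74^b)}$ states.*

*Proof.* Let $\theta$ be the target of Lemma 2. The *offset* $d(\eta)<b$ of a subformula $\eta$ is the largest number of $\mathsf X$ operators strictly above an occurrence of $\eta$ in $\theta$. In this proof, $\psi_1,\dots,\psi_u$ are only the until and release subformulas. Put
$$x^j_i=[w,j+d(\psi_i)\models\psi_i],\qquad\gamma_j=\sigma_j\cdots\sigma_{j+b}.$$

For a window $\gamma$ and $0\le l\le d(\eta)$, define $\langle\eta\rangle^l_\gamma$ as in Section 5.1, with three changes:

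- Literals are evaluated in letter $l$ of $\gamma$, counting from $0$.
- $\langle\mathsf X\alpha\rangle^l_\gamma=\langle\alpha\rangle^{l+1}_\gamma$.
- If $l<d(\psi_i)$, the rule for $\psi_i$ uses $\langle\psi_i\rangle^{l+1}_\gamma$ in place of $x_i$.

Put $f_\gamma(x)_i=\langle\psi_i\rangle^{d(\psi_i)}_\gamma(x)$, which defines a cascade. As in Lemma 3, $\langle\eta\rangle^l_{\gamma_j}(x^{j+1})=[w,j+l\models\eta]$, and $(x^j)$ is the solution of $(f_{\gamma_j})$.

**The image of $f_\gamma$.** Fix $\gamma$ and let $y=f_\gamma(x)$. By the recursive definition, $\langle\eta\rangle^l_\gamma(x)$ is determined by those $y_i$ for which $\psi_i$ is a subformula of $\eta$. Call $\psi_i$ *open* if $z\mapsto f_\gamma(x_{<i},z)_i$ is the identity. Then $y_{<i}$ determines whether $\psi_i$ is open, and also determines $y_i$ if it is not.

For each subformula other than $\theta$, choose as its parent the subformula directly above an occurrence attaining its offset. This gives a tree with at most $b$ nodes and at most two children per node. If the parent of $\psi_i$ is an until or release formula, the two have the same offset. Openness prescribes the values of both operands, so there is a fixed $v_i$ such that $y_i=v_i$ whenever this parent is open. For all other $i$, put $v_i=0$.

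The set $\{\psi_i:\psi_i\text{ is open and }y_i\ne v_i\}$ determines $y$ and is independent in the tree. To count independent sets, repeatedly remove the parent of a deepest leaf together with its children. A removed piece has either two nodes and $3$ independent sets, or three nodes and $5<3^{3/2}$ independent sets. At most one node remains. Hence the image of $f_\gamma$ has at most $2\cdot3^{b/2}$ elements.

**The automaton.** By induction on the coordinates, a sequence with $x^j=f_{\gamma_j}(x^{j+1})$ is the solution exactly when, for each $i$, there are infinitely many $j$ at which $h^i_j$ is constant or $x^j_i=e_i$.

A nondeterministic Büchi automaton reading the pairs $(\gamma_j,\gamma_{j+1})$ guesses the index of $x^j$ in the image of $f_{\gamma_j}$. It checks the recurrence on each transition, checks the conditions above with a cyclic counter, and checks initially that $\langle\theta\rangle^0_{\gamma_0}(x^1)=1$. It has $O(b3^{b/2})$ states, so determinization gives a parity automaton with $2^{O(b^23^{b/2})}$ states.

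A buffer with $2^{O(b^2)}$ states supplies the windows with a fixed delay, restricted to the propositions of $\theta$. The result is a parity automaton for $\theta$ over $\Sigma$, and Lemma 1 applies. ∎

## 6 Conclusion and Future Work

We determined the worst-case size of optimal implementations in terms of temporal size, up to a constant factor in the exponent. For syntactically safe soft specifications, and for formulas with unrestricted negation, we also found the exact degree of the polynomial dependence on the number of soft specifications. Any exact procedure for bounded maximum realizability may stop at these bounds.

We did not determine the constant in the exponent of Theorem 1, and the one given by our proof is large. We also do not claim that the base $\sqrt3$ in Theorem 5 is optimal, since our lower bounds are tight in the temporal size rather than in the number of all subformulas. Whether the constructions give smaller automata on practical specifications remains to be tested.
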